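# First-cycle games: memoryless strategies from smallest winning subarenas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aminof and Rubin proved that first-cycle games on unambiguous arenas are memoryless determined. We give a short proof that defines the strategy directly. For each vertex of a player's winning region, delete as many of his edges as possible while he still wins from that vertex. If he owns the vertex, exactly one edge out of it survives. With ties broken in a fixed order, these edges form a uniform memoryless winning strategy. The proof needs no induction on the arena, no switching between strategies, no transfer theorem and no separate uniformisation step.

## 1. The theorem

We use the setting of [1]. An *arena* $A$ is a finite directed graph $(V,E)$ without dead ends, with a partition $V=V_0\sqcup V_1$ and a labelling $\lambda:E\to U$. A *play* is an infinite path. Player $i\in\{0,1\}$ chooses the next vertex whenever the current one is in $V_i$. A *strategy* makes this choice as a function of the path so far. It is *memoryless* if it depends only on the current vertex.

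A *game* on $A$ assigns a winner to every play. It is *pointwise memoryless determined* if from every vertex one of the players has a memoryless winning strategy. It is *uniform memoryless determined* if, moreover, each player has a single memoryless strategy that wins from his whole winning region.

**Cycle decomposition.** Each finite path $h$ has a *stack* $\operatorname{st}(h)$, a simple path with the same first and last vertices as $h$. For a single vertex, $\operatorname{st}(v)=v$. When $h$ is extended by a vertex $w$:

- If $w$ is not on the stack, it is appended.
- Otherwise, the cycle that runs from $w$ along the stack and back to $w$ is *output*, and the stack is cut back to end at $w$.

Every play outputs infinitely many simple cycles. The first of these is its *first cycle*.

**The games.** Fix a set $Y\subseteq U^*$, and put $Y_0=Y$ and $Y_1=U^*\setminus Y$. A cycle is *$i$-good* if its word of labels, read from its starting vertex, lies in $Y_i$. A play is *$i$-pure* if all the cycles it outputs are $i$-good. Player 0 wins a play of

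- the *first-cycle game* iff its first cycle is $0$-good;
- the *all-cycles game* iff it is $0$-pure;
- the *suffix all-cycles game* iff it has a $0$-pure suffix.

A suffix is decomposed afresh from its own first vertex, and a play counts as a suffix of itself.

A game on $A$ is *$Y$-greedy* if, for both $i$, Player $i$ wins every $i$-pure play. The arena is *$Y$-unambiguous* if no play has both a $0$-pure suffix and a $1$-pure suffix.

**Theorem 1.** *Let $A$ be $Y$-unambiguous. There are a partition $V=W_0\sqcup W_1$ and memoryless strategies $\sigma_0,\sigma_1$ such that every play that starts in $W_i$ and is consistent with $\sigma_i$ is $i$-pure.*

*Consequently, every $Y$-greedy game on $A$ is uniform memoryless determined, with winning regions $W_0$ and $W_1$. This includes the first-cycle, all-cycles and suffix all-cycles games.*

**Theorem 2.** *Suppose that $Y$ is closed under cyclic permutations, and that both $Y$ and its complement are closed under concatenation. Then every arena is $Y$-unambiguous, so the conclusions of Theorem 1 hold on every arena.*

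Theorem 1 contains the Memoryless Determinacy Theorem [1, Theorem 4] and its consequence [1, Corollary 2]. Theorem 2 contains [1, Theorem 5 and Corollary 3]. We prove both. The only result we assume is that finite games of perfect information are determined, by backward induction.

## 2. Previous proofs and what is new

The results are due to Aminof and Rubin [1], with full proofs in [2]. Their argument generalises that of Ehrenfeucht and Mycielski [4] for mean-payoff games, and has three stages.

1. A transfer theorem identifies the winning regions of the first-cycle game with those of the suffix all-cycles game.
2. Memoryless strategies are extracted from this equivalence. The Ehrenfeucht–Mycielski method does this by an induction on the arena, using a further game in which the history is forgotten at a chosen vertex.
3. A separate theorem, assuming closure under cyclic permutations, turns pointwise strategies into uniform ones.

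The other general method is that of Gimbert and Zielonka [5, 6]. It is also an induction on the arena: one splits the edges at a vertex and interleaves strategies from the two smaller arenas. Kozachinskiy [7] showed that the closure hypotheses of Theorem 2 yield a winning condition to which [5] applies.

Short inductive proofs are also known for particular games. Björklund, Sandberg and Vorobyov [3] treat parity and mean-payoff games, and Haddad and Le Roux treat parity games (see [8]). The extension to general first-cycle games claimed in [3] was refuted in [1].

**What is new** is the proof of Theorem 1. It replaces the three stages above by one lemma about a single move and one extremal choice. The key observation is that a first-cycle game is over by the time the play returns to its starting vertex, so every winning strategy is already memoryless *at that vertex*. The extremal choice makes these first moves fit together. No auxiliary game is solved, no strategies are spliced or interleaved, and the resulting strategy is uniform from the outset.

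There are two by-products. Uniformity needs no closure under cyclic permutations. Also, unambiguity can be replaced by a strictly weaker hypothesis (Section 5).

**Borrowed ideas.** Applying a first-cycle strategy to the stack is from [4]. Assigning to each vertex a least index that cannot increase along plays is the standard way to merge strategies that are already memoryless; see [9] and [8, Lemma 1]. We apply that device to subarenas ordered by size, where it produces memorylessness itself. I have not found this argument in the literature. Theorem 2 is proved for completeness, and I claim no novelty for its proof.

## 3. Proof of Theorem 1

Until the last paragraph of this section, "wins" refers to the first-cycle game. That game is decided within $|V|$ moves, so from each vertex exactly one player wins.

**Lemma.** *In a $Y$-unambiguous arena, suppose that Player $i$ wins from $v$, and let $(v,u)$ be an edge. If $v$ belongs to the opponent, or if $(v,u)$ is the only edge leaving $v$, then Player $i$ wins from $u$.*

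*Proof.* Let $S$ be a winning strategy for Player $i$ from $v$. Suppose that the opponent has a winning strategy $T$ from $u$. Define a play by $\pi_0=v$, $\pi_1=u$ and, for $t\ge1$,

$$
\pi_{t+1}=\begin{cases}
S(\operatorname{st}(\pi_0\cdots\pi_t)) & \text{if } \pi_t\in V_i,\\
T(\operatorname{st}(\pi_1\cdots\pi_t)) & \text{otherwise.}
\end{cases}
$$

The first move is consistent with $S$ by hypothesis. At every step, the stack of $\pi_0\pi_1\cdots$ is extended by a move consistent with $S$ and then possibly cut back to a prefix. So it is always a simple path from $v$ consistent with $S$. Each output cycle is therefore the first cycle of some play from $v$ consistent with $S$, and hence is $i$-good. Thus $\pi_0\pi_1\cdots$ is $i$-pure.

The same reasoning for $T$ shows that $\pi_1\pi_2\cdots$ is $(1-i)$-pure. This contradicts unambiguity. ∎

Fix $i$, and let $W_i$ be the winning region of Player $i$ in $A$. A *restriction* is an arena obtained from $A$ by deleting zero or more edges whose source is in $V_i$, without creating dead ends. Restrictions are unambiguous, because their plays are plays of $A$. A win for Player $i$ in a restriction is a win in $A$, because the opponent keeps all her moves.

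List all restrictions as $R_1,\dots,R_N=A$, in order of nondecreasing number of edges. For $v\in W_i$, put

$$
r(v)=\min\{k:\ \text{Player } i \text{ wins from } v \text{ in } R_k\}.
$$

**Step 1. If $v\in W_i\cap V_i$, then exactly one edge leaves $v$ in $R_{r(v)}$.**

Take a winning strategy from $v$ in $R_{r(v)}$, and delete all edges leaving $v$ except its first move. Player $i$ still wins from $v$, since the game is decided by the time the play returns to $v$. If an edge had been deleted, the resulting restriction would come earlier in the list, contradicting the definition of $r(v)$.

Let $\sigma_i$ choose this edge at $v$. On $V_i\setminus W_i$, let it choose any fixed edge.

**Step 2. If $v\in W_i$ and the move $(v,u)$ is consistent with $\sigma_i$, then $u\in W_i$ and $r(u)\le r(v)$.**

The edge $(v,u)$ lies in $R_{r(v)}$. Either $v$ belongs to the opponent, or this is the only edge leaving $v$ there. By the Lemma, Player $i$ wins from $u$ in $R_{r(v)}$.

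**Step 3. Every simple cycle $C$ in $W_i$ that is consistent with $\sigma_i$ is $i$-good.**

By Step 2, $r$ has a constant value $k$ on $C$. So $C$ lies in $R_k$. By Step 1, each vertex of Player $i$ on $C$ has only one outgoing edge in $R_k$. The play that goes round $C$ forever is therefore consistent with *every* strategy of Player $i$ in $R_k$. He wins in $R_k$ from the starting vertex of $C$, so $C$ is $i$-good.

**Conclusion.** A play from $W_i$ consistent with $\sigma_i$ stays in $W_i$ by Step 2, and is $i$-pure by Step 3. Since $V=W_0\sqcup W_1$, this proves the first assertion.

In any $Y$-greedy game, $\sigma_i$ therefore wins from all of $W_i$, which gives uniform memoryless determinacy. The first-cycle and all-cycles games are $Y$-greedy by definition. The suffix all-cycles game is $Y$-greedy because a $0$-pure play is its own $0$-pure suffix, while by unambiguity a $1$-pure play has no $0$-pure suffix. ∎

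## 4. Proof of Theorem 2

A cyclic permutation can be undone by another one, so both $Y_0$ and $Y_1$ are closed under cyclic permutations. Each $Y_i$ is then closed under insertion: if $xz\in Y_i$ and $y\in Y_i$, then $zx$, $zxy$ and $xyz$ lie in $Y_i$ in turn.

Suppose that a play has both a $0$-pure suffix and a $1$-pure suffix, and follow the stacks of these two suffixes. There are finitely many pairs of stacks. So there are times $a<b$, after both suffixes have begun, at which the pair is the same. Let $w$ be the nonempty sequence of edges traversed between times $a$ and $b$. We show that $\lambda(w)\in Y_i$ for both $i$, which is a contradiction.

Fix $i$ and consider the $i$-pure suffix. Let $p$ be its stack at times $a$ and $b$, and let $q$ be a shortest stack that it has during $[a,b]$. Split $w=w_1w_2$ at a moment when the stack is $q$. Reading $w_1$ turns $p$ into $q$, and reading $w_2$ turns $q$ into $p$.

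Hence reading $w_2w_1$ turns $q$ into $q$, outputs only $i$-good cycles, and never makes the stack shorter than $q$. So no edge of $q$ is removed, and every edge of $w_2w_1$ is output. In other words, $w_2w_1$ can be reduced to the empty word by successively deleting contiguous blocks that are $i$-good cycles.

Undo these deletions, starting from the last block. Closure under insertion gives $\lambda(w_2w_1)\in Y_i$, and a cyclic permutation gives $\lambda(w)\in Y_i$. ∎

## 5. A weaker hypothesis

This section is not needed for the proofs above. The construction of $\sigma_0$ and $\sigma_1$ used unambiguity only in the Lemma, and only in the following form, which restrictions also inherit:

$$
\text{no play } \pi_0\pi_1\cdots \text{ is } i\text{-pure while } \pi_1\pi_2\cdots \text{ is } (1-i)\text{-pure}\quad (i=0,1). \tag{$*$}
$$

So **Theorem 1 holds under $(*)$ alone.** This includes the suffix all-cycles game, for the following reason. By Step 2, every suffix of a play from $W_i$ consistent with $\sigma_i$ is again such a play, and hence is $i$-pure. So $\sigma_i$ wins that game from $W_i$, whether or not the game is $Y$-greedy.

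Condition $(*)$ is strictly weaker than unambiguity. Take four *hubs* $h_1,\dots,h_4$, with indices modulo 4. Join them by paths $h_j\to m_j^b\to h_{j+1}$ for $b\in\{0,1\}$. Label each edge by itself, and assign owners arbitrarily. Up to rotation, a simple cycle is given by its four choices $b_1b_2b_3b_4$. Declare it $0$-good iff the monotone formula $(b_1\wedge b_3)\vee(b_2\wedge b_4)$ holds.

*The arena is not unambiguous.* The play from $h_1$ that alternates the rounds $1010$ and $0101$ is $0$-pure. Its suffix from the first visit to $h_3$ outputs only $0110$ and $1001$, so it is $1$-pure.

*The arena satisfies $(*)$.* Suppose that $\pi$ is $i$-pure and its tail $\pi_1\pi_2\cdots$ is $(1-i)$-pure. If $\pi$ starts at some $m_j^b$, the two first cycles agree up to rotation, a contradiction. So $\pi$ starts at a hub.

Write the choices in round $t$ as $(c_t,d_t)$, where $c_t$ is the bit chosen at that hub and $d_t$ lists the other three. Then $\pi$ outputs the cycles $(c_t,d_t)$, and its tail outputs the cycles $(c_{t+1},d_t)$. Changing $c_1$ to $c_2$ thus turns an $i$-good cycle into a $(1-i)$-good one, and so does changing $c_2$ to $c_3$. This forces $c_1\ne c_2\ne c_3$, so the two changes flip the same bit in opposite directions. That contradicts monotonicity.
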